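\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\agm}{\operatorname{AGM}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\mA}{\mathbf A}\newcommand{\mB}{\mathbf B}\newcommand{\mC}{\mathbf C}
\newcommand{\mD}{\mathbf D}\newcommand{\mG}{\mathbf G}\newcommand{\mH}{\mathbf H}
\newcommand{\mI}{\mathbf I}\newcommand{\mM}{\mathbf M}\newcommand{\mO}{\mathbf O}
\newcommand{\mP}{\mathbf P}\newcommand{\mQ}{\mathbf Q}\newcommand{\mR}{\mathbf R}
\newcommand{\mV}{\mathbf V}\newcommand{\mW}{\mathbf W}\newcommand{\mX}{\mathbf X}
\newcommand{\mY}{\mathbf Y}\newcommand{\mZ}{\mathbf Z}\newcommand{\mPi}{\mathbf\Pi}
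\newcommand{\vv}{\mathbf v}\newcommand{\vu}{\mathbf u}\newcommand{\vx}{\mathbf x}
\newcommand{\vy}{\mathbf y}\newcommand{\ve}{\mathbf e}\newcommand{\vo}{\mathbf o}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}{Fact}

\title{Sharp Ville Inequalities in the Loewner Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The matrix Ville's inequality of Wang and Ramdas bounds the probability that a positive semidefinite supermartingale ever crosses a threshold matrix. It does not record the directions of crossing, and it becomes vacuous in high dimension. We prove matrix-valued versions that are free of the dimension. First, no crossing occurs orthogonally to a random subspace whose expected projection obeys the scalar Ville bound in the Loewner order.

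Our main result determines the cost of dominating the crossing projections at all times by one random matrix. Where the scalar bound is $\alpha$, the optimal matrix bound is $(1+o(1))\,\alpha\log^2(1/\alpha)/\pi^2$ as $\alpha\to0$, both in trace and in the Loewner order. In trace, the square root of the optimal factor multiplying $\alpha$ lies between $1/\agm(1,\sqrt\alpha)$ and that number plus one, for every $\alpha$. The upper bounds extend to backward submartingales and exchangeable matrices.
\end{abstract}

\section{Introduction}

Let $\{\mY_n\}_{n\ge0}$ be an integrable sequence of positive semidefinite (PSD) $d\times d$ matrices adapted to a filtration $\{\cF_n\}$, with $\E(\mY_n|\cF_{n-1})\preceq\mY_{n-1}$ in the Loewner order. For such a \emph{PSD supermartingale} and a positive definite threshold $\mA$, Wang and Ramdas \cite[Theorem 3.4]{WR} prove
\begin{equation}\tag{MVI}\label{mvi}
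\Pr(\exists n,\ \mY_n\npreceq\mA)\le\tr((\E\mY_0)\mA^{-1}).
\end{equation}
If $\mY_0=\mI$ and $\mA=a\mI$, the right hand side is $d/a$, which says nothing once $d\ge a$. In high dimension some crossing is to be expected, and the useful question is how much of the space is crossed. Throughout the paper we write
\begin{equation}\label{notation}
\mX_n=\mA^{-1/2}\mY_n\mA^{-1/2},\qquad \mB=\E\mX_0,\qquad \beta=\tr\mB,\qquad \mC_n=1_{[1,\infty)}(\mX_n).
\end{equation}
Thus $\beta$ is the right hand side of \eqref{mvi}. The \emph{crossing projection} $\mC_n$ projects onto the eigenvectors of $\mX_n$ that have reached the threshold.

When $d=1$, Ville's inequality \cite{Ville} reads $\E\sup_n\mC_n\le\mB$. Matrices have no supremum, so the literal generalization asks for a common upper bound:
\begin{equation}\tag{$\star$}\label{star}
\text{is there a random matrix $\mZ$ with $\mZ\succeq\mC_n$ for all $n$ and $\E\mZ\preceq\mB$?}
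\end{equation}
The answer is yes for a single time, since $\mC_n\preceq\mX_n$, and a positive answer in general would imply \eqref{mvi} by taking traces. We show that the answer is no, and we find the factor by which \eqref{star} must be relaxed. Our results are the following.
\begin{enumerate}
\item A dimension-free strengthening of \eqref{mvi} with constant one. There is a random projection $\mPi$ with $\E\mPi\preceq\mB$ on whose kernel no crossing ever occurs (Theorem~\ref{thm:sub}). This is a Loewner-order reading of a construction of Cuculescu \cite{Cuc}.
\item The sharp form of \eqref{star} in trace (Theorem~\ref{thm:trace}). For $\beta\le d$, one can achieve
\[
\E\tr\mZ\le\Big(2+\frac1\pi\log\frac d{\beta\vee1}\Big)^2\,\tr((\E\mY_0)\mA^{-1}).
\]
\item The sharp form of \eqref{star} in the Loewner order (Theorem~\ref{thm:loewner}). If $\mB\preceq\alpha\mI$ with $\alpha\le1$, then in every dimension one can achieve
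\[
\E\mZ\preceq\alpha\Big(\frac1\pi\log\frac1\alpha+\frac2\pi\log\log\frac e\alpha+6\Big)^2\,\mI.
\]
\item A lower bound showing that the constant $1/\pi$ is optimal in both (Theorem~\ref{thm:lower} and Corollary~\ref{cor:opt}). The upper bounds are achieved by adapted increasing processes, while the lower bound applies even to a $\mZ$ chosen in hindsight.
\item Backward and exchangeable versions (Theorem~\ref{thm:back} and Corollary~\ref{cor:exch}), and a matrix e-process that no test supermartingale dominates (Proposition~\ref{prop:e}), which settles a point left open in \cite{WR}.
\end{enumerate}

Section~\ref{sec:prelim} collects background and earlier work. Sections~\ref{sec:fwd} and~\ref{sec:bwd} treat forward and backward processes. Section~\ref{sec:rem} contains remarks, including what we leave unresolved. Two deferred proofs are in Section~\ref{sec:pf}.

\section{Preliminaries and Related Work}\label{sec:prelim}

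\subsection{Matrix Analysis}

We write $\cS_d$, $\cS_d^+$ and $\cS_d^{++}$ for the real symmetric, PSD and positive definite $d\times d$ matrices. The spectral norm is $\|\cdot\|$, the Euclidean norm is $|\cdot|$, and scalar functions act on $\cS_d$ through the spectral theorem. Gradients refer to the inner product $\tr(\mM\mH)$. The first fact below is standard; see \cite[Chapters V and X]{Bhatia}.

\begin{fact}[Derivative of the Logarithm]\label{f:log}
The logarithm preserves $\preceq$ on $\cS_d^{++}$. Its derivative at $\mZ$ is
\[
\cD_\mZ(\mH)=\int_0^\infty(\mZ+s\mI)^{-1}\mH(\mZ+s\mI)^{-1}\,ds.
\]
The map $\cD_\mZ$ is self-adjoint, preserves $\preceq$, and sends $\mZ$ to $\mI$. In an eigenbasis of $\mZ$ with eigenvalues $z_j$, it multiplies the $(j,k)$ entry by $(\log z_j-\log z_k)/(z_j-z_k)$, read as $1/z_j$ if $z_j=z_k$.
\end{fact}

Let $\omega(ds)=ds/(\pi\sqrt{s(1-s)})$ be the arcsine law on $[0,1]$, let $\agm$ be the arithmetic-geometric mean, and put
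\[
K(\alpha)=\frac1{\agm(1,\sqrt\alpha)},\qquad 0<\alpha\le1.
\]

\begin{fact}[Arcsine Integrals]\label{f:agm}
For $x,a,b>0$,
\[
\int\frac{\omega(ds)}{x+s}=\frac1{\sqrt{x(x+1)}},\qquad
\int\frac{\omega(ds)}{\sqrt{a^2(1-s)+b^2s}}=\frac1{\agm(a,b)}.
\]
In particular $\int(\alpha+s)^{-1/2}\omega(ds)\le K(\alpha)$. Moreover,
\[
\frac1\pi\log\frac{16}\alpha\le K(\alpha)\le1+\frac1\pi\log\frac1\alpha.
\]
\end{fact}

The second integral is Gauss's formula. For it and for the bounds on $K$, see \cite[\S19.8(i) and (19.9.1)]{DLMF}.

\subsection{Matrix Ville-Type Inequalities}

The proof of \eqref{mvi} applies the Markov inequality of Ahlswede and Winter \cite{AW} at a stopping time. Malekian and Ramdas \cite{MR} treat the opposite extreme, in which all directions cross at once, and obtain $\Pr(\exists n,\ \mY_n\succeq\mA)\le\beta/d$. Both are bounds on a scalar probability, and both follow from Theorem~\ref{thm:sub}.

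\subsection{Noncommutative Maximal Inequalities}

The closest earlier work is in noncommutative probability. Cuculescu \cite{Cuc} proves a weak-type inequality in which the exceptional event is a projection of small \emph{trace}. Common upper bounds appear in Junge's Doob inequality \cite{Junge}, which also holds for nontracial states \cite{HJX}. Its $L^p$ constant has order $(p-1)^{-2}$ as $p\to1$, and Junge and Xu \cite{JX} show that this order is optimal. Cadilhac and Ricard \cite{CR} build upper bounds from weak-type projections at dyadic levels, and Jiao, Sukochev, Wu and Zanin \cite{JSWZ} give distributional versions of the dual inequality.

These results make a squared logarithm the expected price in \eqref{star}, and we claim no novelty for that order alone. They do not identify the constant. Sukochev and Zhou \cite{SZ} obtain the sharp Doob constant for $p\ge2$, where it equals the scalar one. To our knowledge, no sharp constant was known at the $L^1$ end, where Ville's inequality lives and where matrices differ from scalars.

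The constant $1/\pi$ is familiar from the factorization norm of one particular matrix, the triangular matrix of ones \cite{Mathias}. The square root factorization of this matrix and of its exponentially weighted variants is used in private continual counting \cite{FHU,HUU}, and it guided our choice of potentials. Our upper bounds say that, to leading order, no PSD supermartingale is worse than this example.

\section{Forward PSD Supermartingales}\label{sec:fwd}

In this section $\{\mY_n\}$ is a PSD supermartingale, $\mA\in\cS_d^{++}$, and we use the notation \eqref{notation}. Note that $\{\mX_n\}$ is again a PSD supermartingale. ``Increasing'' always refers to $\preceq$.

\subsection{The Exceptional Subspace}

\begin{theorem}[Subspace Ville's Inequality]\label{thm:sub}
There is an adapted increasing sequence of orthogonal projections $\mPi_n$, with limit $\mPi$, such that
\[
\vv\T\mX_n\vv<|\vv|^2\ \text{ for all $n$ and all nonzero }\vv\in\ker\mPi_n,
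\qquad\text{and}\qquad \E\mPi\preceq\mB.
\]
Consequently,
\begin{equation}\label{count}
\Pr(\exists n,\ \mY_n\npreceq\mA)\le\E\sup_n\rank\mC_n\le\tr((\E\mY_0)\mA^{-1}).
\end{equation}
\end{theorem}

\begin{proof}
We use Cuculescu's projections. Let $\mQ_{-1}=\mI$ and
\[
\mD_n=1_{[1,\infty)}(\mQ_{n-1}\mX_n\mQ_{n-1}),\qquad \mQ_n=\mQ_{n-1}-\mD_n,\qquad \mPi_n=\mI-\mQ_n.
\]
The range of $\mD_n$ lies in that of $\mQ_{n-1}$, so $\mQ_n$ is a projection. Since $\mD_n$ is a spectral projection of $\mQ_{n-1}\mX_n\mQ_{n-1}$, all eigenvalues of $\mQ_n\mX_n\mQ_n$ are below 1, and
\begin{equation}\label{cuc}
\mQ_{n-1}\mX_n\mQ_{n-1}=\mQ_n\mX_n\mQ_n+\mD_n\mX_n\mD_n\succeq\mQ_n\mX_n\mQ_n+\mD_n.
\end{equation}
As $\mQ_{n-1}$ is $\cF_{n-1}$-measurable, \eqref{cuc} shows that both $\mQ_n\mX_n\mQ_n$ and $\mQ_n\mX_n\mQ_n+\mPi_n$ are PSD supermartingales, with initial values $\preceq\mX_0$. Hence $\E\mPi_n\preceq\mB$, and we let $n\to\infty$.

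The range of $\mC_n$ meets $\ker\mPi$ only at 0, so $\rank\mC_n\le\tr\mPi$. Finally, $\mY_n\npreceq\mA$ implies $\mC_n\ne0$.
\end{proof}

The trace bound $\E\tr\mPi\le\beta$ is Cuculescu's; the only change above is that no trace is taken in \eqref{cuc}. For $\mY_0=\mI$ and $\mA=a\mI$, the theorem gives $\E|\mPi\vv|^2\le1/a$ for each fixed unit vector $\vv$, however large $d$ is.

The bound is attained for every $\mB=\sum_ib_i\vv_i\vv_i\T\preceq\mI$, where the $\vv_i$ are orthonormal. Take the constant process $\mX_n=\sum_i\xi_i\vv_i\vv_i\T$ with $\xi_i\sim\operatorname{Bernoulli}(b_i)$. Any admissible $\mPi$ has $\tr\mPi\ge\sum_i\xi_i$, so $\E\mPi\preceq\mB$ forces $\E\mPi=\mB$.

\subsection{Envelopes and the Trace Inequality}

Theorem~\ref{thm:sub} does not answer \eqref{star}, because $\mPi$ need not dominate $\mC_n$. We now look for processes that do.

\begin{definition}[Envelope]
An \emph{envelope} is an adapted increasing process $\{\mZ_n\}$ with $\mZ_n\succeq\mC_n$ for all $n$. It is \emph{strong} if $\mZ_n\succeq\mP$ whenever $0\preceq\mP\preceq\mI$ and $\mP\preceq\mX_n$. We write $\mZ_\infty=\lim_n\mZ_n$, which exists almost surely when $\sup_n\E\tr\mZ_n<\infty$.
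\end{definition}

An envelope controls directions and times selected after the whole path is seen. Indeed, $\sum_i|\mC_{T_i}\vu_i|^2\le\tr\mZ_\infty$ for any orthonormal vectors $\vu_i$ and any times $T_i$. If $\mY_n\preceq\mA$ for all $n$, a strong envelope dominates the process $\mX_n$ itself.

Both of our upper bounds come from the next lemma. It is a matrix counterpart of the potentials built from a scalar martingale and its running maximum by Az\'ema and Yor \cite{AY} and by Dawid et al.\ \cite{Dawid}. The running maximum is replaced by a minimizer of the potential.

\begin{lemma}[Running Minimizer]\label{lem:pot}
Fix $\mZ_*\in\cS_d^{++}$. Let $U(\mX,\mZ)$ be continuous on $\cS_d^+\times\{\mZ\succeq\mZ_*\}$, concave and increasing in $\mX$, and differentiable in $\mZ$, with $U(\mX,\mZ)\ge\tr\mZ$. For every PSD supermartingale $\{\mX_n\}$ there is an adapted increasing process $\mZ_n\succeq\mZ_*$ such that
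\[
\nabla_\mZ U(\mX_n,\mZ_n)\succeq0\ \text{ for all }n,\qquad \E\tr\mZ_\infty\le U(\E\mX_0,\mZ_*).
\]
\end{lemma}

\begin{proof}
Put $\mZ_{-1}=\mZ_*$, and let $\mZ_n=\mZ_{n-1}+\mH$, where $\mH$ minimizes $U(\mX_n,\mZ_{n-1}+\mH)$ over $\cS_d^+$. Since $U\ge\tr\mZ$, it suffices to minimize over the compact set $\{\mH\succeq0:\tr\mH\le U(\mX_n,\mZ_{n-1})\}$. An $\cF_n$-measurable minimizer therefore exists \cite[Theorem 18.19]{AB}. At the minimizer, the derivative in every PSD direction is nonnegative, which is the gradient condition.

By minimality, the conditional Jensen inequality and monotonicity in $\mX$, for $n\ge1$,
\[
\E(U(\mX_n,\mZ_n)|\cF_{n-1})\le\E(U(\mX_n,\mZ_{n-1})|\cF_{n-1})\le U(\mX_{n-1},\mZ_{n-1}).
\]
Likewise $\E U(\mX_0,\mZ_0)\le U(\E\mX_0,\mZ_*)$. So $\E\tr\mZ_n\le U(\E\mX_0,\mZ_*)$ for all $n$, and monotone convergence finishes the proof.
\end{proof}

\begin{theorem}[Envelope Ville's Inequality, Trace Form]\label{thm:trace}
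There is a strong envelope with
\begin{equation}\label{t1}
(\E\tr\mZ_\infty)^{1/2}\le\sqrt\beta+\int\sqrt{\tr\big(\mB(\mB+s\mI)^{-1}\big)}\;\omega(ds).
\end{equation}
In particular, if $\beta\le\alpha d$ for some $\alpha\in(0,1]$, it satisfies
\begin{equation}\label{t2}
\E\tr\mZ_\infty\le\alpha d\,(1+K(\alpha))^2.
\end{equation}
Further, whenever $\beta\le d$ there is an envelope with
\begin{equation}\label{t3}
\E\tr\mZ_\infty\le\beta\Big(2+\frac1\pi\log\frac d{\beta\vee1}\Big)^2.
\end{equation}
\end{theorem}

\begin{proof}
Every $\mX_n$ vanishes almost surely on $\ker\mB$, so in proving \eqref{t1} we may assume $\mB\succ0$. Let $N(s)=\tr(\mB(\mB+s\mI)^{-1})$ and $J=\int\sqrt N\,d\omega$. Apply Lemma~\ref{lem:pot} with $\mZ_*=\mB$ and
\[
U(\mX,\mZ)=\tr\mZ+\sqrt\beta\int\frac{\tr(\mX(\mZ+s\mI)^{-1})}{\sqrt{N(s)}}\,\omega(ds).
\]
We obtain $\E\tr\mZ_\infty\le U(\mB,\mB)=\beta+\sqrt\beta J$. The gradient condition says that, for every unit vector $\vv$,
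\[
\int\frac{|\mX_n^{1/2}(\mZ_n+s\mI)^{-1}\vv|^2}{\sqrt{N(s)}}\,\omega(ds)\le\frac1{\sqrt\beta}.
\]
Let $g(x)=(x(x+1))^{-1/2}$. By Fact~\ref{f:agm} and the Cauchy--Schwarz inequality,
\[
|\mX_n^{1/2}g(\mZ_n)\vv|^2\le\Big(\int|\mX_n^{1/2}(\mZ_n+s\mI)^{-1}\vv|\,\omega(ds)\Big)^2\le\frac J{\sqrt\beta}.
\]
Suppose $0\preceq\mP\preceq\mI$ and $\mP\preceq\mX_n$. Since $1/x\le g(x)^2+1$,
\[
\|\mP^{1/2}\mZ_n^{-1}\mP^{1/2}\|\le\|\mP^{1/2}g(\mZ_n)\|^2+1\le\|\mX_n^{1/2}g(\mZ_n)\|^2+1\le1+\frac J{\sqrt\beta}.
\]
Thus $(1+J/\sqrt\beta)\mZ_n$ is a strong envelope. Its expected limiting trace is at most $(\sqrt\beta+J)^2$, which proves \eqref{t1}.

Concavity of $x\mapsto x/(x+s)$ gives
\begin{equation}\label{jensen}
N(s)\le\frac\beta{s+\beta/d}.
\end{equation}
If $\beta\le\alpha d$, this is at most $\alpha d/(s+\alpha)$, and \eqref{t2} follows from Fact~\ref{f:agm}. For $1\le\beta\le d$, \eqref{t3} is a consequence of \eqref{t2} with $\alpha=\beta/d$.

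For $\beta<1$, let $\nu=\inf\{n:\tr\mX_n\ge1\}$ and $p=\Pr(\nu<\infty)$. We have $\mC_n=0$ for $n<\nu$, so we may assume $p>0$. Under $\Pr(\,\cdot\,|\nu<\infty)$, the process $\{\mX_{\nu+k}\}_{k\ge0}$ is a PSD supermartingale on $\{\cF_{\nu+k}\}$. Its expected initial trace $\beta'$ lies in $[1,\beta/p]$ by optional stopping. By \eqref{t1} and \eqref{jensen}, it has an envelope $\{\mZ_k'\}$ whose expected limiting trace is at most $\beta'(1+K(1/d))^2$. Then $\mZ_n=\mZ'_{n-\nu}1_{\{\nu\le n\}}$ is an envelope for $\{\mX_n\}$ with $\E\tr\mZ_\infty\le\beta(1+K(1/d))^2$. This gives \eqref{t3}.
\end{proof}

\subsection{The Inequality in the Loewner Order}

A trace bound controls $\E\mZ_\infty$ only on average over directions. We now control every direction, with the same leading constant.

\begin{theorem}[Envelope Ville's Inequality, Loewner Form]\label{thm:loewner}
Let $\alpha\in(0,1]$, and let $\overline\mB$ be any deterministic matrix with $\overline\mB\succeq\mB$ and $\overline\mB\succeq\alpha\mI$. There is a strong envelope with
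\begin{equation}\label{l1}
\E\mZ_\infty\preceq\Big(\frac1\pi\log\frac1\alpha+\frac2\pi\log\log\frac e\alpha+6\Big)^2\,\overline\mB.
\end{equation}
\end{theorem}

One may take $\overline\mB=\alpha\mI$ with $\alpha=\|\mB\|$, or $\overline\mB=\mB$ with $\alpha=\lambda_{\min}(\mB)$, whenever this $\alpha$ lies in $(0,1]$.

By duality we need to bound $\E\tr(\mR\mZ_\infty)$ for an arbitrary weight $\mR\succ0$. The previous proof exploits that only about $\log(1/\alpha)$ scales of the spectrum of $\mZ_n$ matter. After conjugation by $\mR^{1/2}$, that spectrum can occupy arbitrarily many scales. The next lemma, proved in Section~\ref{sec:pf1}, replaces the bound on the number of scales by a bound on $\|\mW\mZ^{-1}\|$. An extra term in the potential will enforce the latter.

\begin{lemma}[Reverse Inequality for $\cD_\mZ$]\label{lem:rev}
For $\mZ\in\cS_d^{++}$, $\mW\in\cS_d^+$ and $\ell>0$,
\[
\|\mZ^{-1/2}\mW\mZ^{-1/2}\|\le\frac\ell{\pi^2}\Big(\|\cD_\mZ(\mW)\|+\frac{21\,\|\mW\mZ^{-1}\|}{e^{\ell/2}-1}\Big).
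\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:loewner}]
Set
\[
L=\log\frac e\alpha\ge1,\qquad \eta=1+\frac1L,\qquad \lambda=\frac1\pi\log\frac1\alpha+\frac2\pi\log L+5.
\]
With the projections of Theorem~\ref{thm:sub}, let $\widehat\mX_n=\mQ_n\mX_n\mQ_n$. This is a supermartingale with $0\preceq\widehat\mX_n\preceq\mI$ and $\E\widehat\mX_0\preceq\overline\mB$. We first dominate $\widehat\mX_n$.

\medskip\noindent\emph{Step 1: a potential for a fixed weight.}
Fix $\mR\in\cS_d^{++}$ and let $\mV_n=\mR^{1/2}\widehat\mX_n\mR^{1/2}$, so that $\mV_n\preceq\mR$. For $\mV\succeq0$ and $\mZ\succeq\alpha\mR$, define
\[
\mG=\frac1L(\mR^{-1}-\alpha\mZ^{-1}),\qquad
\mW=\mV^{1/2}(\mI+\mV^{1/2}\mG\mV^{1/2})^{-1}\mV^{1/2},
\]
\[
U(\mV,\mZ)=\tr\mZ+\tr\big(\mV(\log(\mZ+L\mR)-\log\mZ)\big)+\tr\mW.
\]
Here $0\preceq\mG\preceq\mR^{-1}/L$. The matrix $\mW$ is a parallel sum in the sense of \cite{AD}, and least squares gives
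\[
\vv\T\mW\vv=\min_{\vx}\big\{(\vv-\mG^{1/2}\vx)\T\mV(\vv-\mG^{1/2}\vx)+|\vx|^2\big\}.
\]
Hence $\tr\mW$ is concave and increasing in $\mV$. Also $\log(\mZ+L\mR)\succeq\log\mZ$, so $U$ satisfies the hypotheses of Lemma~\ref{lem:pot} with $\mZ_*=\alpha\mR$. Let $\{\mZ_n\}$ be the process that the lemma produces for $\{\mV_n\}$.

At $\mZ=\alpha\mR$ we have $\mG=0$ and $\mW=\mV$. Both $\alpha\tr\mR$ and $\tr\E\mV_0$ are at most $\tr(\mR\overline\mB)$. Therefore
\begin{equation}\label{cost}
\E\tr\mZ_\infty\le\big(2+\log(1+L/\alpha)\big)\tr(\mR\overline\mB).
\end{equation}

\medskip\noindent\emph{Step 2: the gradient condition gives domination.}
Write $\mV,\mZ,\mW$ for the values at time $n$. As $\mZ$ varies, $d\mW=-\mW(d\mG)\mW$ and $d\mG=\frac\alpha L\mZ^{-1}(d\mZ)\mZ^{-1}$. By Fact~\ref{f:log}, the gradient condition is thus
\[
\cD_\mZ(\mV)+\frac\alpha L\mZ^{-1}\mW^2\mZ^{-1}\preceq\mI+\cD_{\mZ+L\mR}(\mV).
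\]
Since $\mV\preceq(\mZ+L\mR)/L$, the right hand side is $\preceq\eta\mI$. Since $\mV\preceq\mR$, we have $0\preceq\mV^{1/2}\mG\mV^{1/2}\preceq\mI/L$, and so $\mW\preceq\mV\preceq\eta\mW$. It follows that
\[
\|\cD_\mZ(\mW)\|\le\eta,\qquad\|\mW\mZ^{-1}\|\le\sqrt{\eta L/\alpha}\le\eta\sqrt{L/\alpha}.
\]
Lemma~\ref{lem:rev} with $\ell=2\log(1+21L^{3/2}\alpha^{-1/2})$ gives $\mW\preceq(\eta^2\ell/\pi^2)\mZ$. Hence $\mV_n\preceq\gamma\mZ_n$ with $\gamma=\eta^3\ell/\pi^2$.

The process $\mZ_n'=\gamma\mR^{-1/2}\mZ_n\mR^{-1/2}$ is therefore adapted, increasing, and dominates $\widehat\mX_n$. By \eqref{cost},
\begin{equation}\label{weighted}
\E\tr(\mR\mZ'_\infty)\le\Lambda\tr(\mR\overline\mB),\qquad\Lambda=\gamma\big(2+\log(1+L/\alpha)\big).
\end{equation}
To estimate $\Lambda$, note that
\[
\ell\le L+3\log L+5.2,\qquad 2+\log(1+L/\alpha)\le L+\log L+1.7,\qquad \eta^{3/2}\le1+2/L.
\]
By the inequality of arithmetic and geometric means,
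\[
\pi\sqrt\Lambda\le(1+2/L)(L+2\log L+3.45)\le L+2\log L+12.35<\pi\lambda.
\]

\medskip\noindent\emph{Step 3: all weights at once.}
Let $\mathcal M$ be the set of $\mM\in\cS_d$ such that $\mM\succeq\E\mZ'_\infty$ for some adapted increasing process $\mZ_n'\succeq\widehat\mX_n$ with integrable limit. This set is convex, contains $\mI$, and is closed under adding PSD matrices.

Suppose $\lambda^2\overline\mB\notin\mathcal M$. Then some nonzero $\mR_0\in\cS_d$ satisfies $\tr(\mR_0\mM)\ge\lambda^2\tr(\mR_0\overline\mB)$ for all $\mM\in\mathcal M$, and necessarily $\mR_0\succeq0$. Applying \eqref{weighted} with $\mR=\mR_0+\delta\mI$ gives
\[
\lambda^2\tr(\mR_0\overline\mB)\le\Lambda\tr((\mR_0+\delta\mI)\overline\mB)\qquad\text{for all }\delta>0.
\]
This contradicts $\Lambda<\lambda^2$, because $\tr(\mR_0\overline\mB)>0$. So there is an adapted increasing $\mZ_n'\succeq\widehat\mX_n$ with $\E\mZ'_\infty\preceq\lambda^2\overline\mB$.

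\medskip\noindent\emph{Step 4: removing the truncation.}
If $0\preceq\mP\preceq\mI$ and $\mP\preceq\mX_n$, then $|\mP^{1/2}\vv|\le|\mX_n^{1/2}\mQ_n\vv|+|\mPi_n\vv|$ for all $\vv$. Hence
\[
\mP\preceq(1+\lambda^{-1})\mZ_n'+(1+\lambda)\mPi_n.
\]
The right hand side is a strong envelope. By Theorem~\ref{thm:sub}, the expectation of its limit is $\preceq(\lambda+1)^2\overline\mB$, which is \eqref{l1}.
\end{proof}

\subsection{Optimality}

The extremal process is a unit vector that is slowly rotated into fresh coordinates. It is a probabilistic version of the triangular truncation, which also underlies the lower bounds of \cite{JX}.

\begin{theorem}[Lower Bound]\label{thm:lower}
Let $\alpha\in(0,1)$, $N\ge1$ and $d=N+\lceil1/\alpha\rceil$. There is a PSD supermartingale with $\mB\preceq\alpha\mI$ and $\beta=1+N\alpha$ such that every random matrix $\mZ$ with $\mZ\succeq\mC_n$ for all $n$ satisfies, almost surely,
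\[
\tr\mZ\ge N\alpha\Big(K(\alpha)-\frac2{N\alpha}\Big)_+^2.
\]
\end{theorem}

The proof is in Section~\ref{sec:pf2}. To state the consequences, let $\kappa_{\tr}(\alpha)$ be the infimum of all $\kappa$ such that, in every dimension, each PSD supermartingale with $\mB\preceq\alpha\mI$ has an envelope with $\E\tr\mZ_\infty\le\kappa\alpha d$. Define $\kappa_{\preceq}(\alpha)$ in the same way with the requirement $\E\mZ_\infty\preceq\kappa\alpha\mI$. Finally, let $\kappa(d,\beta)$ be the infimum of all $\kappa$ such that each PSD supermartingale in dimension $d$ with $\tr\mB=\beta>0$ has an envelope with $\E\tr\mZ_\infty\le\kappa\beta$.

\begin{corollary}[Optimal Constants]\label{cor:opt}\leavevmode
\begin{enumerate}
\item For every $\alpha\in(0,1)$, $\ K(\alpha)\le\sqrt{\kappa_{\tr}(\alpha)}\le K(\alpha)+1$.
\item As $\alpha\to0$, $\ \kappa_{\tr}(\alpha)\sim\kappa_{\preceq}(\alpha)\sim\pi^{-2}\log^2(1/\alpha)$.
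\item As $\rho=d/(\beta\vee1)\to\infty$, $\ \kappa(d,\beta)\sim\pi^{-2}\log^2\rho$.
\end{enumerate}
\end{corollary}

\begin{proof}
The upper bounds are \eqref{t2}, \eqref{l1} and \eqref{t3}. Letting $N\to\infty$ in Theorem~\ref{thm:lower} gives $\kappa_{\preceq}(\alpha)\ge\kappa_{\tr}(\alpha)\ge K(\alpha)^2$. With Fact~\ref{f:agm}, this proves the first two claims.

For the third, take $\alpha=\rho^{-1}\log\rho$ and $N=d-\lceil1/\alpha\rceil$. For large $\rho$ we have $N\ge d/2$, so $N\alpha\ge\frac12(\beta\vee1)\log\rho\ge\beta$. Multiply the process of Theorem~\ref{thm:lower} by an independent Bernoulli variable of mean $\beta/(1+N\alpha)$, revealed at time 0. The new process has $\tr\mB=\beta$, and each of its envelopes satisfies
\[
\E\tr\mZ_\infty\ge\beta\,\frac{N\alpha}{1+N\alpha}\Big(K(\alpha)-\frac2{N\alpha}\Big)_+^2.
\]
It remains to note that $N\alpha\to\infty$ and $K(\alpha)\sim\pi^{-1}\log\rho$.
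\end{proof}

Since $K(\alpha)>1$ for all $\alpha<1$, Theorem~\ref{thm:lower} refutes \eqref{star} at every level $\alpha\in(0,1)$ once the dimension is large enough.

\section{Backward PSD Submartingales}\label{sec:bwd}

Now let $\cG_0\supseteq\cG_1\supseteq\cdots$, and let $\{\mY_n\}$ be an adapted integrable PSD process with $\E(\mY_{n-1}|\cG_n)\succeq\mY_n$. Such processes satisfy \eqref{mvi} as well \cite[Theorem 4.3]{WR}. We keep the notation \eqref{notation}.

\subsection{Maximal Inequalities}

\begin{theorem}[Backward Envelope Ville's Inequality]\label{thm:back}
For a PSD backward submartingale, \eqref{count} holds. Moreover, for each of the bounds \eqref{t1}, \eqref{t2} and \eqref{l1}, under its stated hypotheses, there is a random matrix $\mZ$ that satisfies the bound in place of $\mZ_\infty$ and has $\mZ\succeq\mC_n$ for all $n$.
\end{theorem}

\begin{proof}
Fix $N$. The process $\mM_k=\E(\mX_0|\cG_{N-k})$, $0\le k\le N$, held constant afterwards, is a forward PSD martingale with mean $\mB$. It satisfies $\mC_n\preceq\mX_n\preceq\mM_{N-n}$ for $n\le N$. Theorem~\ref{thm:sub} then gives $\E\max_{n\le N}\rank\mC_n\le\beta$, and \eqref{count} follows by monotone convergence.

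Let $\mZ^{(N)}$ be the limit of the relevant strong envelope of $\{\mM_k\}$, so that $\mZ^{(N)}\succeq\mC_n$ for $n\le N$. The sequence $\{\mZ^{(N)}\}$ is bounded in $L^1$. By Koml\'os's theorem \cite{Komlos}, it has a subsequence whose Ces\`aro means converge almost surely to some $\mZ$. This limit dominates every $\mC_n$. It inherits the expectation bound by Fatou's lemma, applied to the trace or to each quadratic form.
\end{proof}

\subsection{Application: Exchangeable Matrices}

For a scalar threshold, the following strengthens the first inequality of \cite[Theorem 4.5]{WR}. That inequality bounds the probability of some large deviation by $\tr\mathbf\Sigma/a^2$.

\begin{corollary}[Exchangeable Envelope Chebyshev Inequality]\label{cor:exch}
Let $\mH_1,\mH_2,\dots$ be exchangeable in $\cS_d$, with mean $\mM$, running averages $\overline\mH_n$, and $\E(\mH_1-\mM)^2\preceq\mathbf\Sigma$. For $a>0$, let $\mC_n$ project onto the eigenvectors of $\overline\mH_n-\mM$ whose eigenvalues have modulus at least $a$. Then $\E\sup_n\rank\mC_n\le\tr\mathbf\Sigma/a^2$. If $\alpha=\|\mathbf\Sigma\|/a^2\in(0,1]$, there is also a random matrix $\mZ$ with $\mZ\succeq\mC_n$ for all $n$ and
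\[
\E\mZ\preceq\alpha\Big(\frac1\pi\log\frac1\alpha+\frac2\pi\log\log\frac e\alpha+6\Big)^2\mI.
\]
\end{corollary}

\begin{proof}
The process $\{(\overline\mH_n-\mM)^2\}_{n\ge1}$ is a backward submartingale on the exchangeable filtration \cite[Lemma 4.4]{WR}. Apply Theorem~\ref{thm:back} to it with $\mA=a^2\mI$.
\end{proof}

\section{Remarks and Extensions}\label{sec:rem}

\subsection{Supermartingales versus e-Processes}

A \emph{matrix e-process} is an adapted PSD process with $\E\mY_\tau\preceq\mI$ at every stopping time $\tau$. Such processes satisfy \eqref{mvi} with $\mI$ in place of $\E\mY_0$. Every scalar e-process is dominated by a supermartingale starting at no more than 1, and \cite[Section 3.4]{WR} leaves the matrix analog undecided. It fails, and so does Theorem~\ref{thm:sub}. In particular, that theorem uses more than optional stopping.

\begin{proposition}\label{prop:e}
For every $d\ge2$ there is a matrix e-process that is not dominated by any supermartingale $\{\mM_n\}$ with $\mM_0\preceq\mI$. For $d\ge59$, it violates the conclusion of Theorem~\ref{thm:sub} with $\mA=3\mI$ and $\mB=\mI/3$.
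\end{proposition}

\begin{proof}
Let $\vu_1,\dots,\vu_d$ be the columns of a Haar orthogonal matrix revealed at time 1. Put $c=1/\E\max_k(\vu_k\T\vv)^2$, which is the same for all unit vectors $\vv$. Since $\E(\vu_k\T\vv)^4=3/(d(d+2))$, Jensen's inequality gives $c\ge\sqrt{(d+2)/3}>1$.

Let $\mY_n=c\,\vu_n\vu_n\T$ for $1\le n\le d$, and $\mY_n=0$ otherwise. By the choice of $c$, this is an e-process. A dominating supermartingale has $\mM_1\succeq\E(\mM_n|\cF_1)\succeq\mY_n$ for $1\le n\le d$. Hence $\E\tr\mM_0\ge\E\tr\mM_1\ge cd>d$.

Next, suppose $\vv\T\mY_n\vv\le3|\vv|^2$ for all $n$ and all $\vv\in\ker\mPi$. Taking $\vv=(\mI-\mPi)\vu_n$ gives $|(\mI-\mPi)\vu_n|^2\le3/c$. Thus $\tr\mPi\ge d(1-3/c)$, which exceeds $d/3$ when $d\ge59$.
\end{proof}

\subsection{Lower Order Terms}

We determine the leading constant but not the exact functions $\kappa_{\tr}$ and $\kappa_{\preceq}$. The bounds on $\sqrt{\kappa_{\tr}(\alpha)}$ differ by 1. Those on $\sqrt{\kappa_{\preceq}(\alpha)}$ differ by $\frac2\pi\log\log(e/\alpha)+O(1)$, and we do not know whether the iterated logarithm is necessary.

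\section{Omitted Proofs}\label{sec:pf}

\subsection{Proof of Lemma~\ref{lem:rev}}\label{sec:pf1}

We combine a rotation formula for $\cD_\mZ$, of the kind used in \cite{SBT}, with the classical error estimate for the trapezoidal rule in a strip \cite{TW}. Fix a unit vector $\vv$ and define the entire function
\[
m(\zeta)=\vv\T\mZ^{-1/2+i\zeta}\,\mW\,\mZ^{-1/2-i\zeta}\vv.
\]
It is a finite sum of exponentials. For real $t$, the matrix $\mZ^{it}$ is unitary, so
\[
m(t)=|\mW^{1/2}\mZ^{-1/2-it}\vv|^2\ge0,\qquad|m(t\pm i/2)|\le\|\mW\mZ^{-1}\|.
\]
Recall the Fourier transform
\[
\int_{\mathbb R}\frac{\pi\,e^{it\xi}}{2\cosh^2(\pi t)}\,dt=\frac{\xi}{2\sinh(\xi/2)}.
\]
For $\xi=\log(z_j/z_k)$, the right hand side equals $\sqrt{z_jz_k}\,(\log z_j-\log z_k)/(z_j-z_k)$. Working in an eigenbasis of $\mZ$ and using Fact~\ref{f:log}, we get
\[
\int_{\mathbb R}\frac{\pi\,m(t)}{2\cosh^2(\pi t)}\,dt=\vv\T\cD_\mZ(\mW)\vv.
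\]

Let $f(t)=\frac\pi2e^{-\pi^2t^2}m(t)$ and $\hat f(\xi)=\int f(t)e^{-it\xi}dt$. Since $\cosh^2x\le e^{x^2}$, we have $\hat f(0)\le\|\cD_\mZ(\mW)\|$. For $\xi\ne0$, moving the contour to $\operatorname{Im}\zeta=-\frac12\operatorname{sgn}\xi$ gives
\[
|\hat f(\xi)|\le\frac{\sqrt\pi}2e^{\pi^2/4}\,\|\mW\mZ^{-1}\|\,e^{-|\xi|/2}\le10.5\,\|\mW\mZ^{-1}\|\,e^{-|\xi|/2}.
\]
The function $f$ is a nonnegative Schwartz function, so Poisson summation yields
\[
\frac{\pi^2}\ell m(0)\le\frac{2\pi}\ell\sum_{k\in\mathbb Z}f\Big(\frac{2\pi k}\ell\Big)=\sum_{k\in\mathbb Z}\hat f(k\ell)\le\|\cD_\mZ(\mW)\|+\frac{21\,\|\mW\mZ^{-1}\|}{e^{\ell/2}-1}.
\]
As $m(0)=\vv\T\mZ^{-1/2}\mW\mZ^{-1/2}\vv$, maximizing over $\vv$ proves the lemma. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{sec:pf2}

Take $\mA=\mI$ and $r=\sqrt{1-\alpha}$, and let $\ve_1,\dots,\ve_d$ be the standard basis. Let $\vy_0$ be uniform on $\{\ve_{N+1},\dots,\ve_d\}$, and let $\epsilon_1,\dots,\epsilon_N$ be Rademacher signs, all independent. Define
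\[
\vy_n=r\vy_{n-1}+\sqrt\alpha\,\epsilon_n\ve_n\quad(1\le n\le N),\qquad
\mX_n=\vy_n\vy_n\T+\alpha\sum_{k=n+1}^N\ve_k\ve_k\T\quad(0\le n\le N),
\]
and $\mX_n=\mX_N$ for $n>N$. In the filtration generated by $\vy_0,\epsilon_1,\epsilon_2,\dots$, for $1\le n\le N$,
\[
\E(\mX_n|\cF_{n-1})=\mX_{n-1}-\alpha\,\vy_{n-1}\vy_{n-1}\T\preceq\mX_{n-1}.
\]
Also $\mB\preceq\alpha\mI$ and $\beta=1+N\alpha$. Each $\vy_n$ is a unit vector orthogonal to $\ve_{n+1},\dots,\ve_N$, so $\mC_n=\vy_n\vy_n\T$.

Let $\varphi(\theta)=(1-re^{i\theta})^{-1}=\sum_{j\ge0}r^je^{ij\theta}$, and let $\psi_j$, $j\in\mathbb Z$, be the Fourier coefficients of $\psi=\varphi/|\varphi|$. They are real because $\psi(-\theta)=\overline{\psi(\theta)}$. The argument of $\varphi$ has total variation $4\arcsin r\le2\pi$ over a period, so integration by parts gives $|\psi_j|\le1/j$ for $j\ge1$. Next,
\[
|1-re^{i\theta}|^2=(1-r)^2\cos^2(\theta/2)+(1+r)^2\sin^2(\theta/2).
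\]
By Parseval's identity, Fact~\ref{f:agm} and one step of the AGM iteration,
\[
\sum_{j\ge0}\psi_jr^j=\frac1{2\pi}\int_0^{2\pi}|\varphi|\,d\theta=\frac1{\agm(1-r,1+r)}=K(\alpha).
\]

Let $\mO$ be the $d\times N$ matrix with columns $\vo_n=\sum_{k=1}^N\psi_{n-k}\epsilon_k\ve_k$. Up to signs and zero rows, it is a section of a Toeplitz operator with a symbol of modulus one, so $\|\mO\|\le1$. If $\mZ\succeq\vy_n\vy_n\T$ for all $n$, then
\[
\tr\mZ\ge\tr(\mO\T\mZ\mO)\ge\sum_{n=1}^N(\vo_n\T\vy_n)^2\ge\frac1N\Big(\sum_{n=1}^N\vo_n\T\vy_n\Big)^2.
\]
Since $\vy_n=r^n\vy_0+\sqrt\alpha\sum_{k\le n}r^{n-k}\epsilon_k\ve_k$,
\[
\frac1{\sqrt\alpha}\sum_{n=1}^N\vo_n\T\vy_n=\sum_{j\ge0}(N-j)_+\psi_jr^j\ge NK(\alpha)-\sum_{j\ge1}j|\psi_j|r^j\ge NK(\alpha)-\frac r{1-r}.
\]
Finally, $r/(1-r)=r(1+r)/\alpha\le2/\alpha$, and the theorem follows. \qed

\section{Conclusion}

We have given two matrix-valued forms of Ville's inequality, neither of which depends on the dimension. If the exceptional event is replaced by an exceptional subspace, the scalar bound survives unchanged in the Loewner order and implies \eqref{mvi}. If the supremum is replaced by a common upper bound, the scalar bound $\alpha$ must be multiplied by $(1+o(1))\log^2(1/\alpha)/\pi^2$. This factor is sufficient for an adapted envelope and necessary even in hindsight. The exact lower order terms remain open.

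\end{document}
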